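\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Dd}{\mathcal D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rh}{\mathrm h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cEnd}{\mathcal E\!nd}
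\newcommand{\cHom}{\mathcal H\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Fano manifolds with rigid tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peternell proposed a characterization of projective space by the infinitesimal rigidity of its tangent bundle, and proved it for Fano manifolds of dimension at most three. We show that it fails for Fano manifolds in every dimension at least four, and for Fano manifolds of Picard number one in every dimension at least five. The counterexamples include the moduli space of seven points on the projective line and the variety of lines on any smooth cubic of dimension at least five. We also prove that the characterization holds for Fano manifolds of Picard number one with a nonzero vector field, and for uniruled almost homogeneous manifolds.
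\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq2$. The first-order deformations of its tangent bundle, with $X$ held fixed, form the vector space
\[
\rH^1(X,\cEnd(\Tt_X))=\rH^1(X,\Oo_X)\oplus\rH^1(X,\cEnd_0(\Tt_X)).
\]
The first summand only records twists by line bundles, and we say that $\Tt_X$ is \emph{rigid} if the second summand vanishes. On a Fano manifold this means that $\rH^1(X,\cEnd(\Tt_X))=0$. The basic example is $\PP^n$.

After work on Calabi--Yau threefolds by physicists and by Huybrechts \cite{Huybrechts}, Peternell \cite{Peternell} asked for a classification of the manifolds with rigid tangent bundle. The list proposed in \cite[Question~1.6]{Peternell} consists of $\PP^n$, certain ball quotients, and certain products of ball quotients, and so it amounts to a conjectural characterization of projective space. In particular, $\PP^n$ should be the only Fano manifold with rigid tangent bundle. Peternell proved this for $n\leq3$ and for hypersurfaces. Choe, Chung and Hwang \cite{CCH} then described the deformation space for hypersurfaces, and Huh and Jeong \cite{HJ} solved the logarithmic version of the problem for minimal surfaces with a smooth irreducible boundary. The list is known to omit some manifolds with trivial canonical bundle: those of $\mathrm{K3}^{[2]}$-type, by Gavran \cite{Gavran}, and a Calabi--Yau threefold with fundamental group $(\mathbb Z/2)^3$, by Wan \cite{Wan}. These examples leave open the characterization of $\PP^n$ among Fano manifolds, and to our knowledge no other uniruled manifold with rigid tangent bundle was known.

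Our main result determines the dimensions in which this characterization holds.

\begin{theorem}\label{main}
There is an $n$-dimensional Fano manifold $X\not\cong\PP^n$ with rigid tangent bundle if and only if $n\geq4$. For every $n\geq5$, one can choose $X$ of Picard number one.
\end{theorem}

The nonexistence for $n\leq3$ is Peternell's. The existence follows from the next theorem, whose examples are all classical varieties.

\begin{theorem}\label{examples}
Each of the following is a Fano manifold with rigid tangent bundle, and none is a projective space.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The quotient $M_m=(\PP^1)^m/\!\!/\PGL_2$ for the symmetric linearization, where $m\geq7$ is odd. Its dimension is $m-3$.
\item The scheme of $(k-1)$-planes on a smooth hypersurface of degree $d$ in $\PP^{N-1}$, where
\[
k\geq2,\qquad d\geq3,\qquad N>\binom{d+k-1}{k},
\]
provided that this scheme is smooth of the expected dimension.
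\item The subvariety of $\Gr(3,N)$ of subspaces isotropic for three general skew-symmetric forms, cut by $r$ general Pl\"ucker hyperplanes, where $N\geq8$ and $0\leq r\leq N-7$. Its dimension is $3N-18-r$.
\end{enumerate}
The manifolds in \textup{(2)} and \textup{(3)} have Picard number one.
\end{theorem}

The last inequality in (2) is just the condition that the anticanonical bundle be ample. The smoothness proviso holds for a general hypersurface, and for the lines on every smooth cubic \cite{AK}. Thus the variety of lines on any smooth cubic of dimension at least five is a counterexample.

For (1) we use Teleman's quantization theorem, which reduces the calculation to invariant theory on $(\PP^1)^m$. This tool was applied in \cite{BBFPR} to prove $\rH^1(M,\Tt_M)=0$ for quiver moduli $M$. Our argument shows that $\Tt_{M_m}$ is exceptional, and it also gives rigid logarithmic tangent bundles with smooth irreducible boundary in every even dimension at least four.

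For (2) and (3) we use the Koszul complex and Bott's theorem, as in the work of Borcea \cite{Borcea} and Debarre--Manivel \cite{DM} on Fano schemes. The reason for rigidity is the following. On a Grassmannian $G$ other than a projective space, every first-order deformation of $\Tt_G$ has the form $v\otimes\omega$, where $v$ is a vector field and $\omega\in\rH^1(G,\Omega^1_G)$ is the hyperplane class. For the zero loci $X\subset G$ above, all deformations of $\Tt_X$ come from such classes, and $v\otimes\omega$ can contribute only when $v$ preserves the defining form, or the defining net of skew forms. No nonzero $v$ does.

The same classes $v\otimes\omega$ give a positive result, which is our second subject.

\begin{theorem}\label{fields}
Let $X$ be a uniruled smooth projective variety of dimension $n\geq2$, not isomorphic to $\PP^n$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $X$ has Picard number one, then $\rH^0(X,\Tt_X)$ injects into $\rH^1(X,\cEnd_0(\Tt_X))$, and the Kuranishi space of $\Tt_X$ has dimension at least $\rh^0(X,\Tt_X)$.
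\item If $\Aut^0(X)$ has a dense orbit, then $\Tt_X$ is not rigid.
\end{enumerate}
\end{theorem}

Hence $\PP^n$ is the only Fano manifold of Picard number one that has both a nonzero vector field and a rigid tangent bundle. The vector field is needed by Theorem~\ref{examples}, and the hypothesis on the Picard number is needed by Remark~\ref{sharp}. We do not know whether Picard number one can be achieved in Theorem~\ref{main} for $n=4$.

Section~\ref{prelim} contains a rigidity criterion and the form of Bott's theorem that we use. Section~\ref{points} treats the quotients $M_m$. Section~\ref{zero} treats the zero loci, except for the case $N=8$ of (3). That case, which supplies the fivefold, needs one more calculation; it is done in Section~\ref{five}, where Theorems~\ref{main} and~\ref{examples} are deduced. Section~\ref{vector} proves Theorem~\ref{fields}.

\section{Preliminaries}\label{prelim}

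We work over $\CC$. Restrictions of bundles to a subvariety are left implicit in cohomology groups. We write $\omega\in\rH^1(X,\Omega^1_X)$ for the class of a fixed ample line bundle on $X$.

\begin{lemma}\label{curve}
Let $F$ be a vector bundle on $X$, let $\sigma\in\rH^0(X,F)$, and let $f\colon\PP^1\to X$ be nonconstant. If some homomorphism $f^*F\to\Oo_{\PP^1}$ does not annihilate $f^*\sigma$, then the pullback by $f$ of $\sigma\otimes\omega\in\rH^1(X,F\otimes\Omega^1_X)$ is nonzero.
\end{lemma}

\begin{proof}
The homomorphism and the differential of $f$ give a map $f^*(F\otimes\Omega^1_X)\to\Omega^1_{\PP^1}$. It sends the pullback to a nonzero multiple of the class of an ample line bundle on $\PP^1$.
\end{proof}

\begin{proposition}\label{criterion}
Let $0\to S\to T\to E\to0$ be an exact sequence of vector bundles on $X$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Ext^1(E,E)=0$ and $\Ext^2(E,T)=0$;
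\item $\Hom(E,E)\to\Hom(T,E)$ is surjective;
\item $\Ext^1(T,T)\to\Ext^1(T,E)$ is injective.
\end{enumerate}
Then $\Ext^1(S,S)=0$.
\end{proposition}

\begin{proof}
By (a), the last term of the exact sequence
\[
\Ext^1(E,S)\to\Ext^1(T,S)\to\Ext^1(S,S)\to\Ext^2(E,S)
\]
is zero. By (c), the connecting map $\Hom(T,E)\to\Ext^1(T,S)$ is surjective. By (b), so is its composition with $\Hom(E,E)\to\Hom(T,E)$. This composition factors through $\Ext^1(E,S)$, so the first arrow of the sequence is surjective.
\end{proof}

Let $V$ be a vector space of dimension $N$, let $G=\Gr(k,V)$, and put $q=N-k$. We assume $k\geq2$ and $q\geq3$. Denote by $U$ and $Q$ the tautological subbundle and quotient bundle, so that $\Tt_G=U^\vee\otimes Q$ and $\Oo_G(1)=\det U^\vee$. For integers $\gamma_1\geq\dots\geq\gamma_k$, let $\Sigma^\gamma U$ be the Schur functor of highest weight $\gamma$, and put $|\gamma|=\sum\gamma_l$. Weights always refer to $U$; thus $U$ has highest weight $(1,0,\dots,0)$ and $\Oo_G(1)$ has weight $(-1,\dots,-1)$.

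We need Bott's theorem \cite{Bott} for $\Sigma^\gamma U\otimes R$ with four choices of $R$, to which we attach the following sets:
\[
\begin{array}{c|c}
R&B_R\\ \hline
\Oo_G&\{1,2,\dots,q\}\\
Q^\vee&\{0\}\cup\{2,\dots,q\}\\
Q&\{1,\dots,q-1\}\cup\{q+1\}\\
\cEnd_0(Q)&\{0\}\cup\{2,\dots,q-1\}\cup\{q+1\}
\end{array}
\]
Put $b_l=\gamma_l-l+1$. The theorem says that $\Sigma^\gamma U\otimes R$ is acyclic if some $b_l$ belongs to $B_R$. Otherwise it has exactly one nonzero cohomology group. This group is an irreducible $\SL(V)$-module, and its degree is the number of pairs $(l,b)$ with $b\in B_R$ and $b<b_l$.

\begin{lemma}\label{bott}
Let $R$ be one of these four bundles.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $R=\Oo_G$ or $Q$, the bundle $\Sigma^\gamma U\otimes R$ has $\rH^1=0$, and it has $\rH^0\neq0$ if and only if $\gamma_1\leq0$. For $R=Q^\vee$ or $\cEnd_0(Q)$, it has $\rH^0\neq0$ if and only if $\gamma_1\leq-1$, and $\rH^1\neq0$ if and only if $\gamma_1=1$ and $\gamma_2\leq0$.
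\item Suppose that $\rH^i(G,\Sigma^\gamma U\otimes R)\neq0$ with $i\geq2$. Then there are $1\leq t\leq k$ and $\varepsilon,\varepsilon'\in\{0,1\}$ such that
\[
i=tq+\varepsilon-\varepsilon',\qquad\gamma_t\geq q+t-\varepsilon',\qquad\gamma_{t+1}+\dots+\gamma_k\leq(k-t)t+\varepsilon.
\]
If $\varepsilon=1$, then $R$ is $Q^\vee$ or $\cEnd_0(Q)$, and $\gamma_{t+1}=t+1$. If $\varepsilon'=1$, then $R$ is $Q$ or $\cEnd_0(Q)$, and $\gamma_t=q+t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no $b_l$ lies in $B_R$. Then each $b_l$ satisfies $b_l\leq0$, $b_l=1$, $b_l=q$ or $b_l>q$, and it contributes respectively $0$, $1$, $q-1$ or $q$ to the degree. This gives (1). For (2), let $t$ be the number of $l$ with $b_l\geq q$. Set $\varepsilon=1$ exactly when $t<k$ and $b_{t+1}=1$, and set $\varepsilon'=1$ exactly when $b_t=q$. If $\varepsilon=0$, then $\gamma_l\leq t$ for $l>t$. If $\varepsilon=1$, then $0\in B_R$, so $b_{t+2}\leq-1$ when $t+2\leq k$, and $\gamma_l\leq t$ for $l\geq t+2$. The assertions follow.
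\end{proof}

\begin{corollary}\label{omega}
Let $F$ be $\Tt_G$, or $\Sym^dU^\vee$ with $d\geq1$, or $\bigwedge^2U^\vee$ with $k=3$. Then $\sigma\mapsto\sigma\otimes\omega$ is an isomorphism $\rH^0(G,F)\to\rH^1(G,F\otimes\Omega^1_G)$.
\end{corollary}

\begin{proof}
By Pieri's rule and Lemma~\ref{bott}(1), exactly one irreducible summand of $F\otimes\Omega^1_G$ has nonzero first cohomology. Hence the source and target are irreducible $\SL(V)$-modules. The bundle $F$ is globally generated, and its restriction to a line has a trivial summand. So the map is nonzero by Lemma~\ref{curve}.
\end{proof}

\section{Points on the projective line}\label{points}

Let $m\geq7$ be odd. Let $\Gamma=\PGL_2$, with Lie algebra $\fg$, act on $Y=(\PP^1)^m$, and linearize the action on $-K_Y$. A configuration is unstable if more than $m/2$ of its points coincide, and is stable otherwise. A stable configuration contains three distinct points, so its stabilizer is trivial. Thus
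\[
\pi\colon Y^s\to M=M_m
\]
is a principal $\Gamma$-bundle over a smooth projective variety of dimension $m-3$. Since $\det\fg$ is trivial, the polarization $-K_Y$ descends to $-K_M$, and $M$ is Fano. The unstable locus has codimension at least three, so $\Pic(M)=\Pic^\Gamma(Y)$ has rank $m$. In particular, $M$ is not a projective space.

\begin{theorem}\label{exceptional}
Let $D\subset M$ be either empty or the smooth irreducible divisor on which the first two points coincide. Then
\[
\rH^i\bigl(M,\cEnd_0(\Tt_M(-\log D))\bigr)=0\qquad\text{for all }i\geq0.
\]
\end{theorem}

We recall Teleman's theorem \cite[Section~2]{Teleman}; see also \cite[Theorem~3.29]{HL}. Let a reductive group $\Gamma$ act on a smooth projective variety $Y$ with an ample linearization. Each unstable Kirwan--Ness stratum $S$ comes with a one-parameter subgroup $\lambda$ and a $\lambda$-fixed locus $Z\subset S$. Let $\eta_S$ be the absolute value of the weight of $\lambda$ on the determinant of the normal bundle of $S$ along $Z$. Let $W$ be an equivariant vector bundle such that, for every $S$, all weights of $\lambda$ on $W_{|Z}$ have absolute value less than $\eta_S$. Then
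\begin{equation}\label{teleman}
\rH^i(Y,W)^\Gamma\cong\rH^i(Y^{ss},W)^\Gamma\qquad\text{for all }i.
\end{equation}

Let $\Delta\subset Y$ be empty or the diagonal $\{x_1=x_2\}$, according to $D$, and put $B=\Tt_Y(-\log\Delta)$. We can write $Y=\prod Y_a$ and $B=\bigoplus B_a$, with $B_a$ pulled back from $Y_a$. Here $(Y_a,B_a)$ is either $(\PP^1,\Tt_{\PP^1})$, or $\PP^1\times\PP^1$ with the logarithmic tangent bundle of its diagonal.

\begin{lemma}\label{factors}
Each factor has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action map $\fg\otimes\Oo\to B_a$ is surjective and induces an isomorphism on all cohomology groups.
\item $\Gamma$ acts trivially on $\rH^\bullet(Y_a,B_a^\vee)$.
\item $\rH^\bullet(Y_a,\cEnd(B_a))^\Gamma=\CC\cdot\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for $\PP^1$. On an affine chart of $\PP^1\times\PP^1$, the fields $\partial_x+\partial_y$ and $x\partial_x+y\partial_y$ form a frame of $B_a$, and the translates of this chart cover the surface. Taking determinants to identify the kernel, we obtain
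\begin{equation}\label{wonderful}
0\to\Oo(-1,-1)\to\fg\otimes\Oo\to B_a\to0.
\end{equation}
This proves (i). Since $\rH^0(\Oo(1,1))\cong\fg\oplus\CC$, the dual sequence shows that the cohomology of $B_a^\vee$ is a one-dimensional trivial module in degree one, which proves (ii). Twisting the dual sequence shows the same for $B_a^\vee(-1,-1)$. Now tensor \eqref{wonderful} with $B_a^\vee$. The middle term has no invariant cohomology, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
The connected unstable strata $S_I$ are indexed by the subsets $I\subset\{1,\dots,m\}$ with $|I|>m/2$; see \cite[Section~16]{Kirwan}. On $S_I$ the points indexed by $I$ coincide and differ from all the others. The one-parameter subgroup is $\lambda(u)\colon z\mapsto u^{\pm1}z$, and $Z_I$ is the configuration with $x_i=0$ for $i\in I$ and $x_i=\infty$ otherwise. The normal space has dimension $|I|-1$, and $\lambda$ acts on it with a single weight $\pm1$. Therefore
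\[
\eta_{S_I}=|I|-1\geq3.
\]
The weights of $\lambda$ on $\fg$ are $-1,0,1$. By Lemma~\ref{factors}(i), the weights on $B$ at $Z_I$ are among these. Put $A=\fg\otimes\Oo_Y$. The weights of $\cEnd(A\oplus B)$ then have absolute value at most two, so \eqref{teleman} applies to this bundle.

Write $\Ext_\Gamma$ for the invariant part of $\Ext$ on $Y^s$. Lemma~\ref{factors} and the K\"unneth formula give
\begin{align*}
\Ext^\bullet_\Gamma(A,A)&=\CC,&\Ext^\bullet_\Gamma(A,B)&=\textstyle\bigoplus_a\CC,\\
\Ext^\bullet_\Gamma(B,A)&=0,&\Ext^\bullet_\Gamma(B,B)&=\textstyle\bigoplus_a\CC,
\end{align*}
all in degree zero. The two direct sums are spanned by the action maps $A\to B_a$ and by the projections onto the $B_a$, respectively. Thus $\Ext^\bullet_\Gamma(B,B)\to\Ext^\bullet_\Gamma(A,B)$ is an isomorphism.

Put $T=\pi^*\Tt_M(-\log D)$. The exact sequence $0\to A\to B\to T\to0$ on $Y^s$ now gives $\Ext^\bullet_\Gamma(T,B)=0$, and then
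\[
\Ext^i_\Gamma(T,T)\cong\Ext^{i+1}_\Gamma(T,A)\cong\Ext^i_\Gamma(A,A).
\]
By descent, the left side is $\rH^i(M,\cEnd(\Tt_M(-\log D)))$. It is $\CC$ for $i=0$ and zero otherwise.
\end{proof}

For $m=5$ some strata have $\eta_S=2$, and the argument fails, as it must: $M_5$ is the quintic del Pezzo surface.

\section{Zero loci in Grassmannians}\label{zero}

We treat parts (2) and (3) of Theorem~\ref{examples} together. On $G=\Gr(k,V)$ consider
\[
E=F^{\oplus\ell}\oplus\Oo_G(1)^{\oplus r},\qquad\det E=\Oo_G(c),
\]
and a section $s$ of $E$, in one of the following two cases.
\begin{itemize}
\item[(H)] $k\geq2$, $F=\Sym^dU^\vee$ with $d\geq3$, $\ell=1$, $r=0$, and $N>c=\binom{d+k-1}{k}$. The section $s$ is the equation of a smooth hypersurface.
\item[(S)] $k=3$, $F=\bigwedge^2U^\vee$, $\ell=3$, $N\geq8$, and $0\leq r\leq N-7$, so that $c=6+r$. The section $s$ is general.
\end{itemize}
In both cases $N>c$ and $q\geq5$. We assume that $s$ is transverse to the zero section. This holds for general $s$, because $E$ is globally generated. Let $X$ be the zero locus of $s$, and let $J\subset\rH^0(G,F)$ be the $\ell$-dimensional space spanned by the components of $s$ in $F$. We will apply Proposition~\ref{criterion} to
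\begin{equation}\label{normal}
0\to\Tt_X\to\Tt_{G|X}\xrightarrow{\ ds\ }E_{|X}\to0.
\end{equation}
The Koszul complex, with terms $K_j=\bigwedge^jE^\vee$, gives for each bundle $\mathcal W$ on $G$ a spectral sequence
\begin{equation}\label{koszul}
\rH^i(G,K_j\otimes\mathcal W)\ \Longrightarrow\ \rH^{i-j}(X,\mathcal W).
\end{equation}

\subsection{The Koszul terms}
The bundles that we need are sums of bundles $W\otimes R$ as in the following table. The last column gives the largest total degree in \eqref{koszul} that concerns us.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{row}&\mathcal W&W&R&e\\ \hline
1&\cEnd(E)&E^\vee\otimes E&\Oo_G&1\\
2&E^\vee\otimes\Tt_G&E^\vee\otimes U^\vee&Q&2\\
3&E\otimes\Omega^1_G&E\otimes U&Q^\vee&0\\
4&\cEnd(\Tt_G)&U^\vee\otimes U&\Oo_G\text{ or }\cEnd_0(Q)&1\\
5&\Tt_G&U^\vee&Q&0\\
6&\Omega^1_G&U&Q^\vee&1\\
7&E^\vee&E^\vee&\Oo_G&2
\end{array}
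\]

\begin{lemma}\label{vanishing}
In every row,
\[
\rH^i(G,K_j\otimes\mathcal W)=0\qquad\text{for }2\leq i\leq j+e.
\]
The only possible exception is $(i,j)=(5,4)$ in row $4$, in case \textup{(S)} with $N=8$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma^\gamma U$ is a summand of $K_j\otimes W$ with $\rH^i(G,\Sigma^\gamma U\otimes R)\neq0$ and $2\leq i\leq j+e$. Take $t,\varepsilon,\varepsilon'$ from Lemma~\ref{bott}(2). Write $\gamma=\kappa+\mu$, where $\kappa$ is a weight of $K_j$ and $\mu$ is a weight of $W$. Let $\tau$ denote the sum of the last $k-t$ coordinates of a weight, so that $\tau(\gamma)\leq(k-t)t+\varepsilon$.

\smallskip
\emph{Case \textup{(H)}.} We have $|\kappa|=dj$, and each coordinate of $\kappa$ is at most $c\leq q+k-1$. Hence
\begin{equation}\label{weight}
dj+\tau(\mu)\leq tc+\tau(\gamma)\leq t(q+2k-1-t)+\varepsilon.
\end{equation}
In rows 1 and 3 we have $\tau(\mu)\geq-d$ and $j\geq tq+\varepsilon-1$. In the other rows we have $\tau(\mu)\geq-1$ and $j\geq tq+\varepsilon-3$. Since $d\geq3$, the left side of \eqref{weight} is always at least $3(tq+\varepsilon)-10$. It follows that
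\[
2tq\leq10+t(2k-1-t).
\]
Thus $q\leq k+4$, and so $c\leq2k+3$. But $c\geq\binom{k+2}{2}>2k+3$ if $k\geq3$, and $c\geq10$ if $k=2$ and $d\geq4$. Only $(k,d)=(2,3)$ remains.

In that case $j\leq4$ and $i\leq6$, so $t=1$ and $\gamma_2\leq1+\varepsilon$. If $j=4$, then $\kappa_2=6$ and $\gamma_2\geq3$, which is impossible. So $j\leq3$. This excludes rows 1 and 3, and hence $\mu_2\geq-1$. If $j=3$, then $\kappa_2\geq3$, which forces $\varepsilon=1$. But then $e\leq1$ and $i\geq q>j+e$. Finally, if $j\leq2$, then $q-1\leq i\leq j+e$ forces $q=5$, $j=e=2$ and $\varepsilon'=1$. We are then in row 2, with $\gamma_1=5$ and $|\gamma|=8$, so $\gamma_2=3$. This is again impossible.

\smallskip
\emph{Case \textup{(S)}.} The weights of $E^\vee$ are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, each with multiplicity three, and $(1,1,1)$ with multiplicity $r$. Therefore
\[
\kappa_1\leq j,\qquad\kappa_3\geq j-3,\qquad\kappa_2+\kappa_3\geq j,\qquad j\leq9+r\leq q+5.
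\]
All coordinates of $\mu$ lie in $\{-1,0,1\}$. If $t=3$, then $i\geq3q-1>j+2$, contrary to assumption. If $t=2$, then $j\geq i-2\geq7+\varepsilon$, so $\gamma_3\geq j-4\geq3+\varepsilon$, whereas $\gamma_3\leq2+\varepsilon$.

Hence $t=1$. From $j+1\geq\gamma_1\geq q+1-\varepsilon'$ and $\tau(\gamma)\leq2+\varepsilon$ we obtain
\[
q-\varepsilon'\leq j\leq2+\varepsilon-\tau(\mu).
\]
In row 3 the right side is at most $4+\varepsilon$, while $j\geq i=q+\varepsilon$; so this row does not occur. In all other rows $\tau(\mu)\geq-1$. Thus $q=5$, $\varepsilon=\varepsilon'=1$ and $j=4$. Then $R=\cEnd_0(Q)$ and $i=5$, which is the stated exception.
\end{proof}

\subsection{The normal sequence}

\begin{proposition}\label{ab}
The variety $X$ is a nonempty connected Fano manifold of Picard number one, and \eqref{normal} satisfies conditions \textup{(a)} and \textup{(b)} of Proposition~\ref{criterion}. Moreover,
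\[
\rH^1(G,E\otimes\Omega^1_G)=\rH^0(G,F)^{\oplus\ell}\otimes\omega,
\]
and the kernel of restriction to $X$ on this space is $J^{\oplus\ell}\otimes\omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{bott}(1), all bundles $K_j\otimes\cEnd(E)$ have $\rH^1=0$. Also $K_1\otimes\cEnd(E)$ has no sections, since its summands have $|\gamma|>0$. With row 1 of Lemma~\ref{vanishing}, this gives
\[
\rH^0(X,\cEnd(E))=\rH^0(G,\cEnd(E)),\qquad\rH^1(X,\cEnd(E))=0.
\]
The summand $\Oo_G$ of $\cEnd(E)$ gives $\rH^0(X,\Oo_X)=\CC$, so $X$ is nonempty and connected. In case (S) we have $F^\vee(1)\cong U^\vee$ and $F(-1)\cong U$. Hence in both cases
\begin{equation}\label{endE}
\rh^0(X,\cEnd(E))=\ell^2+\ell rN+r^2.
\end{equation}

Rows 2 and 7 give $\rH^2(X,E^\vee\otimes\Tt_G)=\rH^2(X,E^\vee)=0$. In particular, (a) holds. By row 6, the space $\rH^1(X,\Omega^1_G)$ is a quotient of $\rH^1(G,\Omega^1_G)=\CC$. The conormal sequence then gives $\rh^{1,1}(X)=1$. By adjunction, $-K_X=\Oo_X(N-c)$ is ample.

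Lemma~\ref{bott}(1) gives $\rH^0(G,E\otimes\Omega^1_G)=0$ and $\rH^1(G,\Omega^1_G(1))=0$, so the formula for $\rH^1(G,E\otimes\Omega^1_G)$ follows from Corollary~\ref{omega}. Consider the evaluation map at $s$,
\[
\ev_s\colon\rH^1(G,\cEnd(E)\otimes\Omega^1_G)\to\rH^1(G,\Ii_X\otimes E\otimes\Omega^1_G)\to\rH^1(G,E\otimes\Omega^1_G).
\]
The first arrow is surjective, by row 3 applied to the resolution $K_{\geq1}$ of $\Ii_X$. The kernel of the second arrow is $\rH^0(X,E\otimes\Omega^1_G)$, and its image is the kernel of restriction to $X$. Thus the kernel of restriction is the image of $\ev_s$, and
\begin{equation}\label{kerev}
\rh^0(X,E\otimes\Omega^1_G)\leq\dim\ker(\ev_s).
\end{equation}

We compute $\ev_s$ block by block. A summand $\Sigma^\gamma U$ of $\cEnd(F)\otimes U$ has $|\gamma|=1$, so it contributes to $\rH^1(G,\cEnd(F)\otimes\Omega^1_G)$ only if it is $U$. The multiplicity of $U$ is two, since $F\otimes U$ is the sum of two nonisomorphic irreducible bundles. Hence $\rH^1(G,\cEnd(F)\otimes\Omega^1_G)$ is a trivial $\SL(V)$-module of dimension two. The remaining blocks occur only in case (S), and they have
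\[
\rh^1(G,U^\vee\otimes\Omega^1_G)=N,\qquad\rh^1(G,U\otimes\Omega^1_G)=0,\qquad\rh^1(G,\Omega^1_G)=1.
\]
So the source of $\ev_s$ has dimension $2\ell^2+\ell rN+r^2$.

The first and third of these remaining blocks map to $\rH^1(G,\Omega^1_G(1))=0$. A class in $\rH^1(G,\cEnd(F)\otimes\Omega^1_G)$ is invariant, so it defines an equivariant map $\rH^0(G,F)\to\rH^1(G,F\otimes\Omega^1_G)$. By Schur's lemma this map is a multiple of $\sigma\mapsto\sigma\otimes\omega$, and the class $\mathrm{id}\otimes\omega$ gives the multiple one. Therefore the image of $\ev_s$ is $J^{\oplus\ell}\otimes\omega$, of dimension $\ell^2$.

Now \eqref{endE} and \eqref{kerev} give $\rh^0(X,E\otimes\Omega^1_G)\leq\rh^0(X,\cEnd(E))$. The map in (b) is injective because $ds$ is surjective, so it is bijective.
\end{proof}

\begin{lemma}\label{stabilizer}
If $v\in\fsl(V)$ and $v\cdot J\subset J$, then $v=0$.
\end{lemma}

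\begin{proof}
In case (H), we subtract a scalar matrix from $v$ and obtain a linear vector field annihilating $s$. The partial derivatives of $s$ form a regular sequence in degree $d-1\geq2$, so they have no linear syzygy. Hence $v$ is scalar, and so zero.

In case (S) we use a theorem of Andreev, Vinberg and \`Elashvili \cite{AVE}. For a module $P$ over a semisimple Lie algebra, the index of a simple ideal is the ratio of the trace form of $P$ on that ideal to its Killing form. The theorem says that if every simple ideal has index greater than one, then a general vector of $P$ has zero stabilizer. Take $P=\bigwedge^2V^\vee\otimes\CC^3$, as a module over $\fsl(V)\oplus\fsl_3$. The indices are $3(N-2)/(2N)$ and $\binom N2/6$, and both exceed one for $N\geq8$.

Let $p\in P$ be the general vector whose components span $J$. The hypothesis says that $(v,a)\cdot p=zp$ for some $a\in\fsl_3$ and $z\in\CC$. The group $\SL(V)\times\SL_3$ is semisimple of dimension less than $\dim P$, so it has a nonconstant homogeneous invariant polynomial on $P$. This polynomial does not vanish at $p$, and Euler's identity gives $z=0$. Hence $(v,a)=0$.
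\end{proof}

\begin{proposition}\label{ambient}
The composition
\[
\rH^1(G,\cEnd(\Tt_G))\to\rH^1(X,\cEnd(\Tt_G))\xrightarrow{\ ds\ }\rH^1(X,E\otimes\Omega^1_G)
\]
is injective. Moreover, $\rH^0(X,\Tt_X)=0$, so $X$ is not a projective space.
\end{proposition}

\begin{proof}
By Corollary~\ref{omega}, a class in the source has the form $v\otimes\omega$ with $v\in\rH^0(G,\Tt_G)=\fsl(V)$. Up to sign, $ds(v_{|X})=(v\cdot s)_{|X}$. So the image of $v\otimes\omega$ is, up to sign, the restriction of $(v\cdot s)\otimes\omega$. If this is zero, then $v\cdot J\subset J$ by Proposition~\ref{ab}, and $v=0$ by Lemma~\ref{stabilizer}.

Row 5 of Lemma~\ref{vanishing} and the vanishing $\rH^1(G,K_1\otimes\Tt_G)=0$ show that every vector field on $X$ is the restriction of some $v\in\fsl(V)$. Then $ds(v_{|X})=0$, and the first assertion gives $v=0$.
\end{proof}

\begin{corollary}\label{generic}
In case \textup{(H)}, and in case \textup{(S)} with $N\geq9$, we have $\rH^1(X,\cEnd(\Tt_X))=0$.
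\end{corollary}

\begin{proof}
By row 4 of Lemma~\ref{vanishing}, the first arrow in Proposition~\ref{ambient} is surjective. So the second arrow is injective, which is condition (c) of Proposition~\ref{criterion}. Conditions (a) and (b) hold by Proposition~\ref{ab}.
\end{proof}

\begin{remark}
If $q>\rk E+3$, then Lemma~\ref{vanishing} follows from Lemma~\ref{bott}(2) without the hypothesis $N>c$, and the proof of rigidity is unchanged. For example, the variety of lines on a general quintic in $\PP^{11}$ has rigid tangent bundle and canonical bundle $\Oo(3)$. It contains rational curves, because the quintic contains planes \cite{DM}. So the list in \cite[Question~1.6]{Peternell} is also incomplete for canonically polarized manifolds.
\end{remark}

\section{Nets of skew forms in eight variables}\label{five}

We now assume that we are in case (S) with $N=8$. Thus $q=5$, and $X$ is a sixfold or a fivefold. The term $\rH^5(G,K_4\otimes\cEnd(\Tt_G))$ may contribute to $\rH^1(X,\cEnd(\Tt_G))$, and we must show that $ds$ is injective on this contribution. To do so, we lift $ds$ to the Koszul complexes.

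Put $\Aa=\cEnd(U)$ and $\Pp=U^\vee\otimes V$, so that
\begin{equation}\label{euler}
0\to\Aa\to\Pp\to\Tt_G\to0
\end{equation}
is exact. The components of $s$ are alternating forms $\sigma$ on $V$. The rule
\[
\delta(\varphi)(u_1,\dots,u_p)=\sum_l\sigma(u_1,\dots,\varphi(u_l),\dots,u_p),
\]
applied to each component, defines a map $\delta\colon\Pp\to E$ on all of $G$, which induces $ds$ on $X$. The bundle $\Aa$ acts by derivations on $E^\vee=(\bigwedge^2U)^{\oplus3}\oplus(\bigwedge^3U)^{\oplus r}$, and $\langle\delta(a),y\rangle=\langle s,a\cdot y\rangle$ for local sections $a$ of $\Aa$ and $y$ of $E^\vee$. Define
\[
h\colon K_j\otimes\Aa\to K_{j+1}\otimes E=\cHom(E^\vee,K_{j+1}),\qquad h(\xi\otimes a)(y)=(a\cdot y)\wedge\xi.
\]
This map does not depend on $s$. The Koszul differential $\partial$ is contraction with $s$, so
\begin{equation}\label{homotopy}
\partial h+h\partial=1\otimes\delta_{|\Aa}.
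\end{equation}

\begin{lemma}\label{leading}
The connecting map of \eqref{euler}, followed by $h$, gives an injection
\[
\rH^5(G,K_4\otimes\Tt_G\otimes\Omega^1_G)\to\rH^6(G,K_4\otimes\Aa\otimes\Omega^1_G)\to\rH^6(G,K_5\otimes E\otimes\Omega^1_G).
\]
\end{lemma}

\begin{proof}
The weights of $K_4\otimes\Aa$ have first coordinate at most $5$. By Lemma~\ref{bott}(2),
\[
\rH^5(G,K_4\otimes\Pp\otimes\Omega^1_G)=V\otimes\rH^5(G,K_4\otimes\Aa\otimes Q^\vee)=0.
\]
So the first arrow is injective.

A summand $\Sigma^\gamma U$ of $K_4\otimes\Aa\otimes U$ has $\gamma_1\leq6$ and $|\gamma|\geq9$. If it contributes to the middle group, then Lemma~\ref{bott}(2) gives $\gamma_1\geq6$, $\gamma_2=2$ and $\gamma_3\leq1$. Hence $\gamma=(6,2,1)$. By Pieri's rule, all such summands lie in $I\otimes U$, where $I\subset K_4\otimes\Aa$ is the isotypic component of highest weight $(5,2,1)$. The map $h$ is induced by a map of $\GL_3$-modules, and an injective map of such modules splits. It therefore suffices to show that $h$ annihilates no nonzero highest weight vector of weight $(5,2,1)$.

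Let $u_1,u_2,u_3$ be a basis of a fiber of $U$. Put $U'=\langle u_2,u_3\rangle$ and $L=U'\otimes\CC^3$, and identify $L$ with $(u_1\wedge U')\otimes\CC^3\subset E^\vee$. The vectors of $K_4\otimes\Aa$ whose weights have first coordinate $5$ and sum $8$ span
\[
\textstyle\bigwedge^4L\otimes\Hom(U',\CC u_1).
\]
For $a\in\Hom(U',\CC u_1)$, write $a\cdot(u_2\wedge u_3)=u_1\wedge\bar a$ with $\bar a\in U'$. Then $a\mapsto\bar a$ is an isomorphism of $\SL(U')$-modules onto $U'$. Evaluating $h(\xi\otimes a)$ on $(u_2\wedge u_3)\otimes\CC^3$, we obtain the $\SL(U')$-equivariant map
\[
h'\colon{\textstyle\bigwedge^4}L\otimes U'\to\Hom\bigl(\CC^3,{\textstyle\bigwedge^5}L\bigr),\qquad h'(\xi\otimes u)(w)=(u\otimes w)\wedge\xi.
\]

We claim that $h'$ is surjective. Let $w_1,w_2,w_3$ be a basis of $\CC^3$. After choosing a generator of $\bigwedge^6L$, the kernel of the transpose of $h'$ consists of the triples $(y_1,y_2,y_3)\in L^3$ with
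\[
\sum_ly_l\wedge(u\otimes w_l)=0\qquad\text{for all }u\in U'.
\]
For $u\neq0$, Cartan's lemma gives $y_l\in u\otimes\CC^3$. Taking $u=u_2$ and $u=u_3$, we get $y_l=0$. This proves the claim.

As an $\SL(U')$-module, $\bigwedge^4L\cong\bigwedge^2L\cong(\Sym^2U')^{\oplus3}\oplus\CC^{\oplus6}$. So $h'$ is a surjection
\[
(\Sym^3U')^{\oplus3}\oplus(U')^{\oplus9}\to(U')^{\oplus9},
\]
and its kernel is $(\Sym^3U')^{\oplus3}$. A highest weight vector of weight $(5,2,1)$ generates a copy of $U'$ under $\SL(U')$, so it does not lie in this kernel.
\end{proof}

\begin{proposition}\label{eight}
In case \textup{(S)} with $N=8$, we have $\rH^1(X,\cEnd(\Tt_X))=0$.
\end{proposition}

\begin{proof}
Let $C$ be the mapping cone of $K_\bullet\otimes\Aa\otimes\Omega^1_G\to K_\bullet\otimes\Pp\otimes\Omega^1_G$, with differential $(x,y)\mapsto(\partial x+y,-\partial y)$. It resolves $\cEnd(\Tt_G)_{|X}$. Put $C'=K_\bullet\otimes E\otimes\Omega^1_G$. By \eqref{homotopy}, the formula $\Phi(x,y)=\delta x+hy$ defines a map of complexes $\Phi\colon C\to C'$, and it lifts $ds$.

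Let $C_{\leq p}\subset C$ and $C'_{\leq p}\subset C'$ be the subcomplexes formed by the terms involving $K_j$ with $j\leq p$. Then $\Phi(C_{\leq p})\subset C'_{\leq p+1}$, and
\[
\HH^1(C_{\leq p}/C_{\leq p-1})=\rH^{p+1}(G,K_p\otimes\cEnd(\Tt_G)).
\]
By row 4 of Lemma~\ref{vanishing}, this group vanishes unless $p=0$ or $p=4$. The induced map $C_{\leq4}/C_{\leq3}\to C'_{\leq5}/C'_{\leq4}$ is $h$ on the term containing $\Aa$ and zero on the term containing $\Pp$. On $\HH^1$ it is therefore, up to sign, the injection of Lemma~\ref{leading}.

Let $\zeta\in\HH^1(C)=\rH^1(X,\cEnd(\Tt_G))$ satisfy $ds(\zeta)=0$, and lift it to $\tilde\zeta\in\HH^1(C_{\leq4})$. By row 3 of Lemma~\ref{vanishing} we have $\HH^0(C'/C'_{\leq5})=0$, so $\HH^1(C'_{\leq5})\to\HH^1(C')$ is injective. Hence $\Phi(\tilde\zeta)=0$ in $\HH^1(C'_{\leq5})$. By Lemma~\ref{leading}, the image of $\tilde\zeta$ in $\HH^1(C_{\leq4}/C_{\leq3})$ is zero. So $\zeta$ comes from $\HH^1(C_{\leq3})$, and hence from $\HH^1(C_{\leq0})=\rH^1(G,\cEnd(\Tt_G))$. Proposition~\ref{ambient} gives $\zeta=0$.

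This is condition (c) of Proposition~\ref{criterion}, and the other conditions hold by Proposition~\ref{ab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Part (1) is Theorem~\ref{exceptional} with $D$ empty. Parts (2) and (3) follow from Propositions~\ref{ab} and~\ref{ambient}, Corollary~\ref{generic} and Proposition~\ref{eight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There is no example for $n\leq3$ by \cite[Theorems~1.4 and~1.5(1)]{Peternell}. For $n=4$ take $M_7$. For $n\geq5$ write $n=3N-18-r$ with $r\in\{0,1,2\}$. Then $N\geq8$, and $r\leq1$ if $N=8$. So $r\leq N-7$, and Theorem~\ref{examples}(3) applies.
\end{proof}

\section{Manifolds with vector fields}\label{vector}

Let $X$ be a uniruled smooth projective variety, and fix a minimal covering family $H$ of rational curves on it. For a general member $f\colon\PP^1\to X$, the bundle $f^*\Tt_X$ is the direct sum of an ample bundle $(f^*\Tt_X)^+$ and a trivial bundle. We use the following consequence of the work of Araujo \cite{Araujo} and Hwang \cite{Hwang}.

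\begin{theorem}[{\cite[Theorem~2.6 and the proof of Proposition~2.7]{ADK}}]\label{adk}
Let $\Dd\subset\Tt_X$ be a nonzero subsheaf such that $f^*\Dd$ maps into $(f^*\Tt_X)^+$ for a general member $f$ of $H$. Then the $H$-rationally connected quotient is a projective space bundle $X^\circ\to Z^\circ$ on a dense open subset of $X$, and $\Dd$ is tangent to its fibers.
\end{theorem}

Proposition~2.7 of \cite{ADK} is stated for $f^*\Dd$ ample, but its proof points out that only the inclusion above is used. The inclusion makes each component of the variety of minimal rational tangents at a general point $x$ a cone whose vertex contains the directions of $\Dd$ at $x$. These components have smooth normalization, and hence are linear \cite[Proposition~4.1]{Araujo}. Distinct linear components are disjoint \cite[Lemma~2.8]{ADK}, so there is only one, and \cite[Theorem~2.6]{ADK} gives the bundle structure.

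Define
\[
\theta\colon\rH^0(X,\Tt_X)\to\rH^1(X,\cEnd_0(\Tt_X))
\]
by sending $v$ to the trace-free part of $v\otimes\omega$.

\begin{proposition}\label{kernel}
If $\ker\theta\neq0$, then the $H$-rationally connected quotient $X^\circ\to Z^\circ$ is a projective space bundle, and every vector field in $\ker\theta$ is tangent to its fibers.
\end{proposition}

\begin{proof}
Let $0\neq v\in\ker\theta$. Then $v\otimes\omega$ lies in $\rH^1(X,\Oo_X)\cdot\mathrm{id}$, so its pullback to any rational curve is zero. By Lemma~\ref{curve}, for a general member $f$ of $H$ the section $f^*v$ has zero image in the trivial bundle $f^*\Tt_X/(f^*\Tt_X)^+$. Apply Theorem~\ref{adk} to $\Dd=\Oo_X\cdot v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
Suppose that $X$ has Picard number one and that $\ker\theta\neq0$. If $\dim Z^\circ>0$, the closure of the inverse image of a prime divisor on $Z^\circ$ is a nonzero effective divisor missing a general fiber. This is impossible, since the divisor is ample and the fiber is complete of positive dimension. So $Z^\circ$ is a point and $X\cong\PP^n$, contrary to assumption. Thus $\theta$ is injective.

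To integrate these classes we deform the Atiyah extension. This imitates the deformations of the Euler sequence on toric varieties, as used for instance in \cite{DGKS}. Let
\[
0\to\Oo_X\to A_\omega\to\Tt_X\to0
\]
be the extension with class $\omega$. Since $X$ is Fano, $\rH^1(X,\Oo_X)=0$, and we may choose a linear lifting $v\mapsto\tilde v$ from $\rH^0(X,\Tt_X)$ to $\rH^0(X,A_\omega)$. For $v$ near zero, the section $1+\tilde v$ vanishes nowhere. The quotients
\[
\Tt_v=A_\omega/\Oo_X\cdot(1+\tilde v)
\]
form a family of vector bundles with $\Tt_0=\Tt_X$ and with constant determinant. Up to sign, its Kodaira--Spencer map at zero is the connecting map $\Hom(\Oo_X,\Tt_X)\to\Ext^1(\Tt_X,\Tt_X)$, which is $\theta$. So the classifying map to the Kuranishi space is an immersion at zero. This proves (1).

Now suppose that $\Aut^0(X)$ has a dense orbit and that $\Tt_X$ is rigid. The vector fields span the tangent space at a general point, and they all lie in $\ker\theta$. By Proposition~\ref{kernel}, the fibers of $X^\circ\to Z^\circ$ have dimension $n$. Again $X\cong\PP^n$, which proves (2).
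\end{proof}

\begin{remark}\label{sharp}
Part (1) fails for Picard number two. Let $Z$ be the variety of lines on a smooth cubic in $\PP^{N-1}$ with $N\geq9$, and let $\pi\colon X=\PP(\Oo_Z\oplus\Oo_Z(1))\to Z$. Then $X$ is Fano and has a nontrivial $\CC^*$-action. We check that $\Tt_X$ is rigid.

Since $\rk E=4$ and $q\geq7$, Lemma~\ref{bott} and \eqref{koszul} give $\rH^1(Z,\Omega^1_G(1))=\rH^2(Z,E^\vee(1))=0$. Hence $\rH^1(Z,\Omega^1_Z(1))=0$. Also $\rH^1(Z,\Omega^1_Z(-1))=0$ by Nakano vanishing. The relative tangent sequence filters $\cEnd(\Tt_X)$ with successive quotients
\[
\Tt_{X/Z}\otimes\pi^*\Omega^1_Z,\qquad\Oo_X\oplus\pi^*\cEnd(\Tt_Z),\qquad\Omega^1_{X/Z}\otimes\pi^*\Tt_Z.
\]
Their first cohomology groups are $\rH^1(Z,\Omega^1_Z)=\CC$, zero, and $\rH^0(Z,\Tt_Z)=0$. The first is spanned by the extension class of the relative tangent sequence, which is the nonzero trace-free Atiyah class of $\Oo_Z\oplus\Oo_Z(1)$. Up to sign, this class is the image of $1\in\rH^0(X,\Oo_X)$ under the connecting map. Hence $\rH^1(X,\cEnd(\Tt_X))=0$.
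\end{remark}

For Picard number one, a single dimension remains undecided.

\begin{problem}
Is $\PP^4$ the only Fano fourfold of Picard number one with rigid tangent bundle?
\end{problem}

\begin{remark}
By Theorem~\ref{fields}, any other example has finite automorphism group. A natural candidate is the zero locus of two general three-forms in $\Gr(4,7)$, which appears in K\"uchle's list \cite{Kuchle}. There $q=3$, many more terms of \eqref{koszul} are nonzero, and we have not determined the maps between them.
\end{remark}

\end{document}
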